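\documentclass[12pt]{amsart}

\newtheorem{theorem}{Theorem}

\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Majorant series and a twisted product}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  This note gives a short, self-contained proof of the two-sided
  estimates of Boas for the Bohr radius of the unit ball of
  complex \(\ell_p^n\), with the upper constant~\(3\) improved
  to~\(2\). The upper bounds come from one polynomial: the
  product \((1+z_1)\dotsm(1+z_n)\) with its coefficients suitably
  rotated. The proof needs no covering argument, tail estimate,
  choice of homogeneous degree, or numerical verification.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
How small can a polynomial be made by changing only the
\emph{arguments} of its coefficients?

As a test case, expand the product \((1+z_1)\dotsm(1+z_n)\), and
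multiply each of the \(2^n\) terms by a number of modulus~\(1\).
Two features of the resulting polynomial~\(F\) do not depend on
the multipliers.
\begin{itemize}
\item The sum of the moduli of the terms of~\(F(z)\) is
  \(\prod_j(1+|z_j|)\).
\item The quadratic mean of~\(F\) on the torus through~\(z\) is
  \(\prod_j(1+|z_j|^2)^{1/2}\).
\end{itemize}
For a good choice of multipliers, \(|F(z)|\) is at most \(n\)
times the second product at every point of~\(\C^n\). The purpose
of this note is to show that the gap between the two products
accounts for the decay of the multi-dimensional Bohr radius.

\section{The Bohr radius of an $\ell_p$ ball}
Write \(B_p^n\) for the open unit ball of~\(\C^n\) in the
\(\ell_p\)~norm \(\|\cdot\|_p\). I use the customary multi-index
symbols \(z^\alpha\), \(|\alpha|\), and~\(\alpha!\), with the
convention that \(0^0=1\). The \emph{Bohr radius} \(K(B_p^n)\) is
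the largest~\(r\) with the following property: every holomorphic
function \(\sum_\alpha c_\alpha z^\alpha\) of modulus at
most~\(1\) on~\(B_p^n\) satisfies \(\sum_\alpha|c_\alpha
z^\alpha|\le1\) on~\(rB_p^n\). In dimension~\(1\), its value
is~\(1/3\) \cite{Bohr}.

\begin{theorem}
\label{thm:main}
Suppose that \(n>1\).
\begin{itemize}
\item For \(1\le p\le2\),
  \begin{equation*}
    \frac{1}{3\sqrt[3]{e}}\left(\frac1n\right)^{1-\frac1p}
    \le K(B_p^n) < 2\left(\frac{\log n}{n}\right)^{1-\frac1p}.
  \end{equation*}
\item For \(2\le p\le\infty\),
  \begin{equation*}
    \frac{1}{3\sqrt{n}} \le K(B_p^n) < 2\sqrt{\frac{\log n}{n}}.
  \end{equation*}
\end{itemize}
\end{theorem}

This is Theorem~3 of Boas~\cite{Boas}, except that the first
upper bound appears there with~\(3\) in place of~\(2\). It
includes earlier estimates of Aizenberg~\cite{Aizenberg} and of
Boas and Khavinson~\cite{BK}. The upper bounds are now known to
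have the correct order \cite{DF,DFOOS}.

The main work lies in the upper bounds. Adapting a method of
Mantero and Tonge~\cite{MT}, Boas estimates a random symmetric
\(d\)-linear form by exponential moments, a covering of the ball,
and a Lipschitz bound. He then takes \(d\) near \(\log n\),
applies Stirling's formula, checks the constants numerically, and
treats small~\(n\) separately. The later treatments known to me
retain the plan of testing a homogeneous polynomial of degree
about \(\log n\). They control its supremum by Gaussian
processes, by metric entropy, or by quoting a
Kahane--Salem--Zygmund inequality; see \cite{Bayart,DGM,PT} and
\cite[Chapter~19]{Book}. Defant, Galicer, and
Masty{\l}o~\cite{DGaM} have recently shown, also working degree
by degree, that squarefree monomials determine the radius up to
absolute constants.

The proof below uses all the squarefree monomials at once. The
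test polynomial does not depend on~\(p\), and one computation
handles every dimension. The estimate for this polynomial comes
from a known moment method, credited after
Theorem~\ref{thm:twist}. What I believe to be new is its use for
the Bohr radius. The lower bounds are streamlined versions of the
arguments in \cite{Aizenberg,Boas,BK}: both are read off from one
inequality, and Wiener's lemma is not needed. No result from the
references is assumed in the proof.

\section{Proof of the two-sided estimate}
\subsection{The lower bound}
Let \(f(z)=\sum_\alpha c_\alpha z^\alpha\) have modulus at
most~\(1\) on~\(B_p^n\). After multiplying~\(f\) by a unimodular
constant, we may assume that \(0\le c_0\le1\). Set
\(A=2(1-c_0)\). It suffices to show that
\begin{equation}
\label{eq:goal}
  \sum_{k=1}^\infty\sum_{|\alpha|=k}|c_\alpha z^\alpha|\le A/2
\end{equation}
when \(\|z\|_p\) is less than the claimed lower bound.

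The first step is Carath\'eodory's inequality, proved as
in~\cite[Section~2]{Boas}. If \(w\in B_p^n\), then the function
\(\theta\mapsto 2-2\re f(e^{i\theta}w)\) is non-negative and has
mean value~\(A\), so its Fourier coefficients have modulus at
most~\(A\). When \(k\ge1\), the \(k\)th coefficient is
\(-\sum_{|\alpha|=k}c_\alpha w^\alpha\). Average the squared
modulus of this sum over independent rotations of the coordinates
of~\(w\). By orthogonality, and by continuity at the boundary,
\begin{equation}
\label{eq:coeff}
  \sum_{|\alpha|=k}|c_\alpha w^\alpha|^2\le A^2
  \qquad\text{when \(\|w\|_p\le1\) and \(k\ge1\).}
\end{equation}

For the case \(p\ge2\), take \(w=3\sqrt{n}\,z\). The sum
in~\eqref{eq:coeff} has at most \(n^k\) terms, so the
Cauchy--Schwarz inequality gives \(\sum_{|\alpha|=k}|c_\alpha
z^\alpha|\le A\,3^{-k}\). Summing over~\(k\)
yields~\eqref{eq:goal}.

For the case \(p\le2\), keep a single term of~\eqref{eq:coeff},
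and take \(w=\alpha/k\), which is allowed because
\(\|w\|_p\le\|w\|_1=1\). Since \(\alpha_j^{\alpha_j}\ge
\alpha_j!\), we get \(|c_\alpha|\le Ak^k/\alpha!\). H\"older's
inequality gives \(\|z\|_1\le n^{1-1/p}\|z\|_p\le\frac13
e^{-1/3}\), so by the multinomial theorem,
\begin{equation*}
  \sum_{|\alpha|=k}|c_\alpha z^\alpha|
  \le A\,\frac{k^k}{k!}\,\|z\|_1^k
  \le A\,\frac{k^k}{k!}\left(\tfrac13e^{-1/3}\right)^k.
\end{equation*}
Now \eqref{eq:goal} is the case \(t=1/3\) of the classical
identity
\begin{equation*}
  \sum_{k=1}^\infty\frac{k^k}{k!}\,(te^{-t})^k=\frac{t}{1-t},
  \qquad 0\le t<1.
\end{equation*}
To verify the identity, note that \(k^k/k!\le e^k\), while
\(|te^{-t}|<1/e\) in a complex neighborhood of \([0,1)\). The
left-hand side is therefore holomorphic there. It vanishes
at~\(0\), and when \(d\ge1\), its \(d\)th Maclaurin coefficient
is \(\frac{1}{d!}\sum_{k=0}^d(-1)^{d-k}\binom{d}{k}k^d\). This
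equals~\(1\), since the \(d\)th difference of~\(x^d\) is~\(d!\).

\subsection{The upper bound}
Here is the polynomial described in the introduction.

\begin{theorem}
\label{thm:twist}
If \(n>1\), then there are complex numbers \(\xi_\beta\) of
modulus~\(1\) such that the polynomial
\(F(z)=\sum_{\beta\in\{0,1\}^n}\xi_\beta z^\beta\) satisfies
\begin{equation*}
  |F(z)|\le n\prod_{j=1}^n(1+|z_j|^2)^{1/2}
  \qquad\text{for every \(z\) in \(\C^n\).}
\end{equation*}
\end{theorem}

In the language of quantum information, the theorem says that
some state of \(n\)~qubits has very small overlap with every
product state. Gross, Flammia, and Eisert~\cite{GFE} proved an
estimate of this kind for random states by a covering argument.
The idea of replacing the covering by a high tensor power is in
Harrow~\cite[Section~3]{Harrow} and in Dartois and
McKenna~\cite{DM}, whose results allow unimodular coefficients.
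The proof given below is that method written out in terms of
polynomial coefficients, where it reduces to a count of
permutations.

First let us deduce the upper bound in Theorem~\ref{thm:main}.
Write \(K=K(B_p^n)\). The lower bound and the function~\(z_1\)
show that \(0<K\le1\), which settles the case \(p=1\). When
\(p>1\), put \(m=\min(p,2)\), and let \(q\ge2\) be the conjugate
exponent of~\(m\). The claim is that \(K^q<2^q(\log n)/n\).

Let \(s>0\). If \(z\)~lies in the ball \(sn^{1/p}B_p^n\), then
\(\frac1n\sum_j|z_j|^m\le s^m\), because \(m\le p\). Using that
\(m\le2\), and then the inequality between the geometric and
arithmetic means, we find that on this ball
\begin{equation*}
  |F(z)|\le n\prod_{j=1}^n(1+|z_j|^m)^{1/m}\le n(1+s^m)^{n/m}.
\end{equation*}
The point \((Ks,\dots,Ks)\) is in the closure of \(K\)~times the
ball, and at this point the moduli of the terms of~\(F\) add up
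to \((1+Ks)^n\). After rescaling, the definition of the Bohr
radius therefore gives
\begin{equation*}
  (1+Ks)^n\le n(1+s^m)^{n/m}.
\end{equation*}
Choose \(s=K^{q-1}\), so that \(Ks=s^m=K^q\). The inequality
becomes
\begin{equation}
\label{eq:clean}
  (1+K^q)^{n/q}\le n.
\end{equation}
Since \(x<2\log(1+x)\) when \(0<x\le1\), and \(2q\le2^q\) when
\(q\ge2\), it follows that
\begin{equation*}
  K^q<2\log(1+K^q)\le 2q\,\frac{\log n}{n}
  \le 2^q\,\frac{\log n}{n},
\end{equation*}
as claimed.

\begin{proof}[Proof of Theorem~\ref{thm:twist}]
  Let \(k\) be a positive integer, and write
  \(F(z)^k=\sum_\alpha b_\alpha z^\alpha\), where \(\alpha\) runs
  over \(\{0,\dots,k\}^n\). The coefficient~\(b_\alpha\) is the
  sum of the products \(\xi_{\beta^1}\dotsm\xi_{\beta^k}\) over
  all ordered lists \(\beta^1,\dots,\beta^k\) of elements of
  \(\{0,1\}^n\) with sum~\(\alpha\). The number~\(N_\alpha\) of
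  such lists is the (positive) coefficient of~\(z^\alpha\) in
  \(\prod_j(1+z_j)^k\). By the Cauchy--Schwarz inequality,
  \begin{equation*}
    |F(z)|^{2k}\le X\sum_\alpha N_\alpha|z^\alpha|^2
    =X\prod_{j=1}^n(1+|z_j|^2)^k,
    \quad\text{where }
    X=\sum_\alpha\frac{|b_\alpha|^2}{N_\alpha}.
  \end{equation*}
  Notice that \(X\) does not depend on~\(z\).

  Now let the~\(\xi_\beta\) be independent and uniformly
  distributed on the unit circle. Two of the products
  \(\xi_{\beta^1}\dotsm\xi_{\beta^k}\) are equal if their lists
  are rearrangements of each other, and otherwise they are
  orthogonal. A list has at most \(k!\) rearrangements, so the
  mean value of \(|b_\alpha|^2\) is at most \(k!\,N_\alpha\).
  There are \((k+1)^n\) indices~\(\alpha\), so some choice of
  the~\(\xi_\beta\) makes
  \begin{equation}
  \label{eq:X}
    X\le k!\,(k+1)^n.
  \end{equation}
  With \(k=n-1\), the right-hand side is \((n-1)!\,n^n\le
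  n^{2n-2}=n^{2k}\). Taking \((2k)\)th roots finishes the proof.
\end{proof}

\section{A refinement and two questions}
The choice \(k=n-1\) gives the tidiest statement. If instead
\(k=\lceil n\log n\rceil\), then \eqref{eq:X} shows that
\(X^{1/(2k)}\le\sqrt{k}\,(k+1)^{1/(2\log n)}\), so the
factor~\(n\) in Theorem~\ref{thm:twist} and on the right-hand
side of~\eqref{eq:clean} improves to \(O(\sqrt{n\log n}\,)\).
Hence
\begin{equation*}
  \limsup_{n\to\infty}\,K(B_p^n)
  \left(\frac{n}{\log n}\right)^{1/q}\le
  \left(\frac q2\right)^{1/q}
  \qquad\text{when \(p>1\).}
\end{equation*}
The right-hand side equals~\(1\) when \(p\ge2\). Bayart,
Pellegrino, and Seoane-Sep\'ulveda~\cite{BPS} proved that
\(K(B_\infty^n)\sim\sqrt{(\log n)/n}\), so for the polydisc the
simplified argument loses nothing asymptotically. The proof
suggests the following questions.
\begin{enumerate}
\item Is the constant \((q/2)^{1/q}\) also exact when \(1<p<2\)?
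\item Can explicit coefficients~\(\xi_\beta\) be given in
  Theorem~\ref{thm:twist}? Any fixed power of~\(n\) in place of
  the factor~\(n\) would still yield the right order for the Bohr
  radius.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Aizenberg}
L.~Aizenberg, \emph{Multidimensional analogues of Bohr's theorem
  on power series}, Proc. Amer. Math. Soc. \textbf{128} (2000),
1147--1155.

\bibitem{Bayart}
F.~Bayart, \emph{Maximum modulus of random polynomials}, Q. J.
Math. \textbf{63} (2012), 21--39.

\bibitem{BPS}
F.~Bayart, D.~Pellegrino, and J.~B. Seoane-Sep\'ulveda, \emph{The
  Bohr radius of the \(n\)-dimensional polydisk is equivalent to
  \(\sqrt{(\log n)/n}\)}, Adv. Math. \textbf{264} (2014),
726--746.

\bibitem{Boas}
H.~P. Boas, \emph{Majorant series}, J. Korean Math. Soc.
\textbf{37} (2000), 321--337.

\bibitem{BK}
H.~P. Boas and D.~Khavinson, \emph{Bohr's power series theorem in
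  several variables}, Proc. Amer. Math. Soc. \textbf{125} (1997),
2975--2979.

\bibitem{Bohr}
H.~Bohr, \emph{A theorem concerning power series}, Proc. London
Math. Soc. (2) \textbf{13} (1914), 1--5.

\bibitem{DM}
S.~Dartois and B.~McKenna, \emph{A moment-based approach to the
  injective norm of random tensors}, arXiv:2603.01342 (2026).

\bibitem{DF}
A.~Defant and L.~Frerick, \emph{The Bohr radius of the unit ball
  of \(\ell_p^n\)}, J. Reine Angew. Math. \textbf{660} (2011),
131--147.

\bibitem{DFOOS}
A.~Defant, L.~Frerick, J.~Ortega-Cerd\`a, M.~Ouna\"{\i}es, and
K.~Seip, \emph{The Bohnenblust--Hille inequality for homogeneous
  polynomials is hypercontractive}, Ann. of Math. (2)
\textbf{174} (2011), 485--497.

\bibitem{DGaM}
A.~Defant, D.~Galicer, and M.~Masty{\l}o, \emph{Degree and
  support size for polynomials, Part~I: \(\ell_p\)-spaces},
arXiv:2612.07702 (2026).

\bibitem{DGM}
A.~Defant, D.~Garc\'{\i}a, and M.~Maestre, \emph{Bohr's power
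  series theorem and local Banach space theory}, J. Reine Angew.
Math. \textbf{557} (2003), 173--197.

\bibitem{Book}
A.~Defant, D.~Garc\'{\i}a, M.~Maestre, and P.~Sevilla-Peris,
\emph{Dirichlet series and holomorphic functions in high
  dimensions}, Cambridge University Press, 2019.

\bibitem{GFE}
D.~Gross, S.~T. Flammia, and J.~Eisert, \emph{Most quantum states
  are too entangled to be useful as computational resources},
Phys. Rev. Lett. \textbf{102} (2009), 190501.

\bibitem{Harrow}
A.~W. Harrow, \emph{The church of the symmetric subspace},
arXiv:1308.6595 (2013).

\bibitem{MT}
A.~M. Mantero and A.~Tonge, \emph{The Schur multiplication in
  tensor algebras}, Studia Math. \textbf{68} (1980), 1--24.

\bibitem{PT}
D.~M. Pellegrino and E.~V. Teixeira, \emph{Polynomial growth of
  complex polynomial Bohnenblust--Hille constants},
arXiv:2608.16584 (2026).

\end{thebibliography}

\end{document}
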